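\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[A modular Hook Content Formula]{Modular plethystic $\SL_2(\F)$-isomorphisms lifting the Hook Content Formula for every partition}
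\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the natural representation of $\SL_2(\F)$ and let $\lambda$ be any partition, with Weyl functor $\Delta^\lambda$ and hook lengths $h(i,j)$. We define an integer $K$, depending only on $\lambda$, and prove that over every field $\F$, and for every $d$, the representations $\bigotimes_{(i,j)} \Sym^{h(i,j)-1}E \otimes \Delta^\lambda \Sym^d E$ and $\bigotimes_{(i,j)} \Sym^{d+j-i}E$ become isomorphic on tensoring with $\Sym^{K-1}E$. This extends to all shapes the modular lift of Stanley's Hook Content Formula known for hook partitions. In characteristic $p$ the extra factor can be omitted if $\lambda$ has $p$-weight less than $p$, and so whenever $|\lambda|<p^2$. Both bounds are sharp. More generally, we determine exactly which $K$ serve for all partitions of size at most~$n$.
\end{abstract}

\maketitle

\section{Introduction}

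Let $\F$ be a field, let $E=\F^2$ be the natural representation of $\SL_2(\F)$, and let $\Delta^\lambda$ be the Weyl functor for the partition $\lambda$. Thus $\Delta^{(k)}V=\Sym_k V$ is the space of symmetric tensors in $V^{\otimes k}$, and $\Delta^{(1^k)}V=\Alt^k V$. Over $\C$, each identity between the characters of the plethysms $\Delta^\lambda\Sym^d E$ gives an isomorphism; many such identities are classified in \cite{PW}. In prime characteristic some of these isomorphisms fail \cite[Theorem~1.6]{McDW}. Others, such as the Wronskian isomorphism
\begin{equation}\label{eq:Wronskian}
\Sym_k\Sym^d E\cong\Alt^k\Sym^{d+k-1}E,
\end{equation}
hold over every field \cite{AFPRW,McDW}. Mart\'inez and Wildon \cite{MW} added to the second class the factorisation
\begin{equation}\label{eq:MW}
\Delta^{(2,1^{N-1})}\Sym^d E\cong\Sym^{N-1}E\otimes\Alt^{N+1}\Sym^{d+1}E,
\end{equation}
and conjectured an extension to all hook partitions. Guti\'errez, Mart\'inez, Szwej and Wildon \cite[Theorem~1.1]{hooks} proved the conjecture, showing that
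\begin{equation}\label{eq:hook}
\Delta^{(a+1,1^b)}\Sym^d E\cong\Sym_a\Sym^b E\otimes\Alt^{a+b+1}\Sym^{d+a}E.
\end{equation}
This lifts the hook case of Stanley's Hook Content Formula, and they asked which other cases have characteristic-free lifts. Their sequel \cite{twoRow} gives a filtration, rather than a factorisation, for two-row partitions. For $|\lambda|<p$, the formula is used in \cite{Turek} to study plethysms for $\SL_2(\F_p)$ modulo projectives.

Here we lift the Hook Content Formula for every partition. Write $V_a=\Sym^{a-1}E$ for $a\in\N$, and $V_a=0$ for $a\le0$. Let $h(i,j)$ be the hook length of the box $(i,j)$ of $\lambda$, and set
\[
H_\lambda=\bigotimes_{(i,j)\in\lambda}V_{h(i,j)},\qquad
C^d_\lambda=\bigotimes_{(i,j)\in\lambda}V_{d+1+j-i}.
\]
Stanley's formula \cite[Theorem~7.21.2]{Stanley} says precisely that $H_\lambda\otimes\Delta^\lambda\Sym^dE$ and $C^d_\lambda$ have the same character. In Definition~\ref{defn:exceptional} we read off from the diagram of $\lambda$ a set of \emph{exceptional} prime powers. Each has the form $p^r\le|\lambda|$ with $r\ge2$, and hook partitions have none.

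\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition, let $d\in\N_0$ and let $K\in\N$. If $\F$ has prime characteristic $p$, suppose that every power of $p$ exceptional for $\lambda$ divides $K$. Then there is an isomorphism of $\SL_2(\F)$-representations
\begin{equation}\label{eq:main}
V_K\otimes H_\lambda\otimes\Delta^\lambda\Sym^dE\;\cong\;V_K\otimes C^d_\lambda .
\end{equation}
In particular, if $K$ is the least common multiple $K(\lambda)$ of the exceptional prime powers for $\lambda$, then \eqref{eq:main} holds for all $d$ over every field.
\end{theorem}

When $K=1$ the factor $V_K$ is trivial, and \eqref{eq:main} is the literal lift of Stanley's formula. Our second theorem shows that the literal lift can fail, and gives the optimal range for it and the optimal correction beyond that range.

\begin{theorem}\label{thm:sharp}
Let $\F$ be an infinite field of prime characteristic $p$.
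\begin{enumerate}
\item[(i)] We have $H_\lambda\otimes\Delta^\lambda\Sym^dE\cong C^d_\lambda$ for all $d$ and all $\lambda$ of $p$-weight at most $w$ if and only if $w<p$.
\item[(ii)] The isomorphism \eqref{eq:main} holds for all $d$ and all $\lambda$ of size at most $n$ if and only if $K$ is divisible by every $p^r\le n$ with $r\ge2$.
\end{enumerate}
\end{theorem}

By cancelling tensor factors, we obtain the following generalisation of \eqref{eq:MW} and \eqref{eq:hook}. Recall that in Frobenius notation $\lambda=(a_1,\ldots,a_k\mid b_1,\ldots,b_k)$, where $a_i$ and $b_i$ are the arm and leg lengths of the box $(i,i)$.

\begin{corollary}\label{cor:Frobenius}
Let $\lambda=(a_1,\ldots,a_k\mid b_1,\ldots,b_k)$, let $d\in\N_0$ and let $K=\lcm(1,\ldots,|\lambda|)$. Over every field,
\begin{multline*}
\Delta^\lambda\Sym^dE\otimes\bigotimes_{i<j}\bigl(V_K\otimes V_{a_i+b_j+1}\otimes V_{a_j+b_i+1}\bigr)\\
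\cong\bigotimes_{i=1}^k\bigl(\Sym_{a_i}\Sym^{b_i}E\otimes\Alt^{a_i+b_i+1}\Sym^{d+a_i}E\bigr)\\
\otimes\bigotimes_{i<j}\bigl(V_K\otimes V_{a_i-a_j}\otimes V_{b_i-b_j}\bigr).
\end{multline*}
\end{corollary}

The case $k=1$ is \eqref{eq:hook}, which we quote; the new cases are those with $k\ge2$. Unlike \cite{MW,hooks}, we do not write down explicit maps. Instead we show that if $X$ and $Y$ are the two sides of \eqref{eq:main} then $X\otimes X^*$, $X\otimes Y^*$ and $Y\otimes Y^*$ are tilting modules, and prove a cancellation result which then forces $X\cong Y$. This is done in \S\ref{sec:proof}. In \S\ref{sec:sharp} we prove Theorem~\ref{thm:sharp}, by way of an exact cohomological criterion for partitions of prime power size. In \S\ref{sec:final} we pass to $\GL_2(\F)$ and lift every identity between products of characters of plethysms.

\subsection{Preliminaries}\label{subsec:prelim}
We collect the standard results that we need. In this subsection $\F$ is algebraically closed of prime characteristic $p$.

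\subsubsection*{Partitions}
The \emph{$p$-weight} of $\lambda$ is the number of rim $p$-hooks removed in passing to its $p$-core. The following facts are immediate from the abacus \cite[\S2.7]{JK}. Every divisor of a hook length of $\lambda$ is a hook length of $\lambda$. Removing a rim hook of size divisible by $p$ preserves the $p$-core. If $\mu_i\equiv\nu_i \bmod p$ for all $i$, then $\mu$ and $\nu$ have the same $p$-core.

\subsubsection*{Tilting modules}
By a \emph{module} we mean a finite-dimensional rational representation of $\SL_2(\F)$. The character of $V_a$ is $[a]=(q^a-q^{-a})/(q-q^{-1})$, and $X^{(r)}$ denotes the $r$th Frobenius twist of $X$. A module $X$ is \emph{good} if it has a filtration with layers of the form $V_a$, and \emph{tilting} if both $X$ and $X^*$ are good. For the following see \cite[Chapters II.3, II.4 and II.E]{Jantzen}.
\begin{enumerate}
\item[(G1)] Good modules are closed under tensor products, direct summands, extensions and cokernels of injections. Tilting modules with equal characters are isomorphic. A bounded exact complex of tilting modules is contractible.
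\item[(G2)] The Steinberg module $V_{p^r}$ is self-dual, hence tilting, and $V_{p^ra}\cong V_{p^r}\otimes V_a^{(r)}$.
\item[(G3)] If all weights of $X$ are at most $a$ then $V_a\otimes X$ is good. In particular $V_a\otimes V_b^*$ is tilting if $|a-b|\le1$.
\end{enumerate}
To obtain (G3), use the tensor identity to see that $V_a\otimes X$ is induced from a module for a Borel subgroup with all weights at least $-1$; higher induction vanishes on such weights. The final assertion is attributed to Donkin in \cite{Martin}, where all the tilting modules $V_a\otimes V_b^*$ are determined.

\subsubsection*{Polynomial functors}
By a \emph{functor} we mean a homogeneous strict polynomial functor \cite[\S2]{FS}. Evaluating functors on a fixed module is exact. Let $I$ be the identity functor and let $L(\mu)$ be the simple head of $\Delta^\mu$. For a composition $\alpha$, set $\Sym_\alpha=\bigotimes_i\Sym_{\alpha_i}$ and $\Alt^\alpha=\bigotimes_i\Alt^{\alpha_i}$.
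\begin{enumerate}
\item[(P1)] The functors of degree $n$ form a highest weight category with standard objects $\Delta^\mu$. Hence the minimal projective resolution of $\Delta^\lambda$ is finite, and its terms and syzygies are filtered by Weyl functors. Each $\Sym_\alpha$ is projective, and $\Hom(\Sym_\alpha,F)$ is the $\alpha$-weight space of $F$. If $\Ext^*(\Delta^\lambda,L(\mu))\neq0$ then $\lambda$ and $\mu$ have the same $p$-core. See \cite{DonkinTilting,DonkinBlocks,FS}.
\item[(P2)] If $\mu=\sum_jp^j\mu^j$ with each $\mu^j$ a $p$-restricted partition, then $L(\mu)\cong\bigotimes_jL(\mu^j)^{(j)}$ by Steinberg's theorem \cite[II.3.17]{Jantzen}. If $\mu$ is $p$-restricted then $L(\mu)$ has a non-zero $(1^{|\mu|})$-weight space \cite[\S6.4]{Green}, and so embeds in $I^{\otimes|\mu|}$.
\item[(P3)] If $F$ and $F'$ have positive degree then $\Ext^*(F\otimes F',I^{(j)})=0$. This is Pirashvili's vanishing lemma \cite[Theorem~2.13]{FS}.
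\item[(P4)] If $\Ext^*(\Delta^\lambda,F\otimes F')\neq0$ then there exists $\nu\subseteq\lambda$ such that $\Ext^*(\Delta^\nu,F)\neq0$ and $\Ext^*(\Delta^{\lambda/\nu},F')\neq0$. This follows from the sum--diagonal adjunction and the K\"unneth formula, because $\Delta^\lambda(U\oplus W)$ has a natural filtration with layers $\Delta^\nu U\otimes\Delta^{\lambda/\nu}W$ \cite[\S II.4]{ABW}.
\item[(P5)] The category of functors filtered by Weyl functors has an exact contravariant self-equivalence $\Theta$ such that $\Theta\Delta^{\lambda'}\cong\Delta^\lambda$ and $\Theta\Sym_\alpha\cong\Alt^\alpha$. Here $\lambda'$ is the conjugate of $\lambda$, and $\Theta$ is contravariant duality followed by Ringel duality \cite[\S3]{DonkinTilting}, \cite{Krause}.
\end{enumerate}

\subsection{Definition of $K(\lambda)$}
We say that a skew diagram is \emph{connected} if any two of its boxes are joined by a chain of its boxes in which consecutive boxes share an edge.

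\begin{definition}\label{defn:exceptional}
A prime power $p^r>1$ is \emph{critical} for $\lambda$ if there is a partition $\nu\subseteq\lambda$, having the same $p$-core as $\lambda$, such that $\lambda/\nu$ is connected and has size $p^r$. It is \emph{exceptional} for $\lambda$ if it is critical and is not a hook length of $\lambda$. Let $K(\lambda)$ be the least common multiple of the exceptional prime powers.
\end{definition}

Note that $\lambda$ and $\lambda'$ have the same critical prime powers, and that every prime power occurring as a hook length is critical.

\begin{example}\label{ex:ex}{\ }

(a) If $p^r$ is critical then $\lambda$ has $p$-weight at least $p^{r-1}$, and so $p$ is a hook length. Hence an exceptional $p^r$ has $r\ge2$, and no power of $p$ is exceptional if $\lambda$ has $p$-weight less than $p$. Thus Theorem~\ref{thm:main} gives the `if' parts of Theorem~\ref{thm:sharp}, also over finite fields.

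(b) If $\lambda$ is a hook partition then every connected $\lambda/\nu$ is a rim hook, and so $K(\lambda)=1$.

(c) If $|\lambda|\le7$ then only $4$ can be exceptional, and for this some $\lambda/\nu$ must be a $2\times2$ square. Up to conjugation this leaves $(2,2)$, $(3,3)$ and $(3,3,1)$, and the last two have a $4$-hook. So $K(\lambda)=1$ unless $\lambda=(2,2)$, when $K(\lambda)=4$. For instance, over every field,
\[
V_2\otimes V_3\otimes V_4\otimes\Delta^{(3,2)}\Sym^dE\cong V_d\otimes V_{d+1}\otimes V_{d+1}\otimes V_{d+2}\otimes V_{d+3}.
\]

(d) Fix a partition $\mu$ and let $\lambda=(n-|\mu|,\mu_1,\mu_2,\ldots)$. Each of $1,\ldots,n-2|\mu|$ is a hook length in the first row. Hence $K(\lambda)=1$ unless $n-2|\mu|<p^r\le n$ for some prime $p$ and some $r\ge2$. The literal lift therefore holds over every field for all $n$ outside a set of density zero.
\end{example}

\section{The two sides of \eqref{eq:main} are isomorphic}\label{sec:proof}

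\subsection{Reduction}
Both sides of \eqref{eq:main} are obtained by extension of scalars from representations of the group scheme $\SL_2$ over the prime field. By the Noether--Deuring theorem, these are isomorphic if they become isomorphic over an extension field. In characteristic zero it is enough that their characters agree. We may therefore assume that $\F$ is algebraically closed of prime characteristic~$p$. Throughout this section, $m=p^r$ with $r\in\N_0$.

\subsection{Tensoring with a Steinberg module}

\begin{definition}
A module $X$ is \emph{$m$-good} if $V_m\otimes X$ is good, and \emph{$m$-tilting} if $V_m\otimes X$ is tilting. It is \emph{$m$-divisible} if it is a summand of $V_m\otimes Z$ for some module $Z$. An \emph{$m$-regular product} is a tensor product of modules $V_a$ with $a\in\N$ not divisible by $pm$.
\end{definition}

Thus $m$-divisibility is projectivity relative to $V_m$, in the sense of Okuyama (see \cite{CP}). We often use the following standard fact.
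\begin{equation}\label{eq:summand}
\text{Any summand $X$ of $U\otimes Z$ is a summand of $U\otimes U^*\otimes X$.}
\end{equation}
Indeed, the evaluation map $U\otimes U^*\to\F$ becomes a split surjection on tensoring with $U$, hence on tensoring with $U\otimes Z$, and hence on tensoring with $X$.

\begin{lemma}\label{lemma:basic}{\ }
\begin{enumerate}
\item[(i)] Good modules are $m$-good. The $m$-good modules are closed under tensor products, direct summands, extensions and cokernels of injections.
\item[(ii)] A module that is $m$-good and $m$-divisible is good.
\item[(iii)] If $W$ is an $m$-regular product then $V_m$ is a summand of $V_m\otimes W\otimes W^*$. Hence if $X\otimes W\otimes W^*$ is $m$-good then so is $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:summand} and the self-duality of $V_m$, the module $V_m\otimes X\otimes Y$ is a summand of $V_m\otimes(V_m\otimes X)\otimes(V_m\otimes Y)$, and an $m$-divisible module $X$ is a summand of $V_m\otimes(V_m\otimes X)$. With (G1), this gives (i) and (ii).

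For (iii) it suffices to take $W=V_a$. Write $a=p^sb$, where $s\le r$ and $b$ is coprime to $p$. Then $V_b\otimes V_b^*$ has a trivial summand, so by (G2), $V_{p^s}\otimes V_{p^s}^*$ is a summand of $V_a\otimes V_a^*$. Again by (G2), $V_m$ is $p^s$-divisible, so by \eqref{eq:summand} it is a summand of $V_m\otimes V_{p^s}\otimes V_{p^s}^*$.
\end{proof}

A module is $m$-tilting if and only if it and its dual are $m$-good. So, apart from the claim on cokernels, Lemma~\ref{lemma:basic} also holds with `tilting' in place of `good'.

\begin{lemma}\label{lemma:interval}
Let $a,b\in\N$. If no multiple of $pm$ lies strictly between $a$ and $b$, then $V_a\otimes V_b^*$ is $m$-tilting. In particular $V_a$ is $m$-tilting for $a\le pm$.
\end{lemma}

\begin{proof}
We use induction on $|a-b|$, the case $|a-b|\le1$ being (G3). Otherwise choose $c$ strictly between $a$ and $b$. By induction $(V_a\otimes V_c^*)\otimes(V_c\otimes V_b^*)$ is $m$-tilting. Now apply Lemma~\ref{lemma:basic}(iii) with $W=V_c$. For the final claim take $b=1$.
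\end{proof}

\subsection{Regular products can be cancelled}
Let $\mathcal{A}$ be the Green ring: this is the free abelian group on the isomorphism classes of indecomposable modules, with multiplication induced by the tensor product. Write $\langle X\rangle$ for the class of $X$ in $\mathcal{A}$. Put $x=q+q^{-1}$, so that characters of modules lie in $\Z[x]$, and let $x$ act on $\mathcal{A}$ as multiplication by $\langle E\rangle$. Tensor powers of $E$ are tilting, and tilting modules are determined by their characters. Hence
\begin{equation}\label{eq:tiltingActs}
\langle T\rangle\,\xi=(\ch T)\,\xi\quad\text{for all tilting modules $T$ and all $\xi\in\mathcal{A}$.}
\end{equation}
As a polynomial in $x$, the character $[a]$ is monic of degree $a-1$, with distinct roots $2\cos(\pi j/a)$ for $0<j<a$.

\begin{proposition}\label{prop:cancel}
Let $X$ and $Y$ be $m$-divisible modules and let $W$ be an $m$-regular product. If $X\otimes W\otimes W^*\cong Y\otimes W\otimes W^*$ then $X\cong Y$.
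\end{proposition}

\begin{proof}
Let $W=\bigotimes_jV_{a_j}$ and let $\xi=\langle X\rangle-\langle Y\rangle$. We first show that $[m]\xi=0$. By (G3), $W\otimes W^*$ is tilting, so $\prod_j[a_j]^2\,\xi=0$ by \eqref{eq:tiltingActs}. The hypothesis also implies that $\ch X=\ch Y$. Let $M$ be a power of $p$ exceeding all the weights of $X$. By (G2) and (G3), $V_M\otimes X$ and $V_M\otimes Y$ are tilting. They are therefore isomorphic, and so $[M]\xi=0$. A common root of $[M]$ and $[a_j]$ is a root of $[\gcd(M,a_j)]$, and hence of $[m]$. Since $[M]$ has distinct roots, the greatest common divisor of $[M]$ and $\prod_j[a_j]^2$ in $\Q[x]$ divides $[m]$. As $\mathcal{A}$ is torsion-free, it follows that $[m]\xi=0$.

Next consider modules $U$ whose weights are all at most $m$. By (G3) these are $m$-tilting. A short exact sequence of such modules therefore splits on tensoring with $V_m$, and hence on tensoring with $X$ or $Y$. So $U\mapsto\langle U\rangle\xi$ is additive on these sequences, and is thus a linear function of $\ch U$. The character $q^m+q^{-m}$ of $E^{(r)}$ is an integral linear combination of the characters of the $E^{\otimes j}$ for $0\le j\le m$. Hence $\langle E^{(r)}\rangle\xi=(q^m+q^{-m})\xi$. Setting $R=E^{(r)}\otimes E^{(r)}$, we get
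\[
\langle R\rangle\xi=(q^m+q^{-m})^2\xi=4\xi+(x^2-4)[m]^2\xi=4\xi .
\]

Finally write $\xi=\langle X_0\rangle-\langle Y_0\rangle$, where $X_0$ and $Y_0$ have no indecomposable summand in common. The previous equation says that
\[
(R\otimes X_0)\oplus Y_0^{\oplus4}\cong(R\otimes Y_0)\oplus X_0^{\oplus4}.
\]
By the Krull--Schmidt theorem, $X_0^{\oplus4}$ is a summand of $R\otimes X_0$. As $\dim R=4$, these two modules are isomorphic. If $X_0\neq0$ this is impossible, because their highest weights differ by $2m$. So $X_0=0$, and similarly $Y_0=0$.
\end{proof}

\subsection{Rows and columns}
For a composition $\alpha$, let $W_\alpha=\bigotimes_i(V_1\otimes V_2\otimes\cdots\otimes V_{\alpha_i})$. The next lemma is known: it follows by iterating \cite[Corollary~1.3(i)]{hooks}. We give a direct proof in the polynomial model used in that paper.

\begin{lemma}\label{lemma:row}
For $k,N\in\N$ we have
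\begin{align*}
W_{(k)}\otimes\Sym_kV_N&\cong V_N\otimes V_{N+1}\otimes\cdots\otimes V_{N+k-1},\\
W_{(k)}\otimes\Alt^kV_N&\cong V_N\otimes V_{N-1}\otimes\cdots\otimes V_{N-k+1}.
\end{align*}
\end{lemma}

\begin{proof}
Regard $V_{a_1}\otimes\cdots\otimes V_{a_k}$ as the space of polynomials in $k$ pairs of variables that are homogeneous of degree $a_j-1$ in the $j$th pair. Multiplication of polynomials is then a homomorphism from the left to the right side of the first line. After dehomogenising, $\Sym_kV_N$ consists of symmetric polynomials in $t_1,\ldots,t_k$, and $W_{(k)}$ has as a basis the monomials $t_1^{e_1}\cdots t_k^{e_k}$ with $0\le e_j<j$. These monomials are a basis of $\F[t_1,\ldots,t_k]$ over the ring of symmetric polynomials \cite[\S II.G]{Artin}, so the map is injective. Both sides have dimension $N(N+1)\cdots(N+k-1)$, so it is bijective. The second line follows from the first and \eqref{eq:Wronskian} if $k\le N$; otherwise both sides are zero.
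\end{proof}

The indices on the right rise from $N$ for rows and fall from $N$ for columns. This is what allows us to apply (G3).

\begin{lemma}\label{lemma:technical}
Let $\alpha$ and $\beta$ be compositions of $n$ with all parts less than $pm$, and let $N\in\N$. Then $Z=\Sym_\alpha V_N\otimes(\Alt^\beta V_N)^*$ is $m$-good.
\end{lemma}

\begin{proof}
We may assume that $Z\neq0$. By Lemma~\ref{lemma:row}, $Z\otimes W_\alpha\otimes W_\beta^*$ is a tensor product of $n$ modules $V_a\otimes V_b^*$ with $a\ge N\ge b\ge1$, and so is good by (G3). By Lemma~\ref{lemma:interval}, $W_\alpha^*\otimes W_\beta$ is $m$-tilting. Hence $Z\otimes W\otimes W^*$ is $m$-good, where $W$ is the $m$-regular product $W_\alpha\otimes W_\beta$. Now apply Lemma~\ref{lemma:basic}(iii).
\end{proof}

\subsection{Resolutions of $\Delta^\lambda$}

\begin{definition}
A partition $\lambda$ is \emph{$m$-resolvable} if each indecomposable projective functor in the minimal projective resolution of $\Delta^\lambda$ is a summand of some $\Sym_\alpha$ with all parts of $\alpha$ less than $pm$.
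\end{definition}

The idea in the next proof of detecting such resolutions by tensor products of Frobenius twists follows Touz\'e \cite{Touze}.

\begin{lemma}\label{lemma:resolvable}
If every power of $p$ critical for $\lambda$ is at most $m$, then $\lambda$ and $\lambda'$ are $m$-resolvable.
\end{lemma}

\begin{proof}
It suffices to treat $\lambda$. In the notation of (P2), say that $L(\mu)$ is \emph{large} if $\mu^j\neq\varnothing$ for some $j>r$. If $L(\mu)$ is not large then, by (P2), it has a weight $\alpha$ whose non-zero parts lie in $\{1,p,\ldots,m\}$. By (P1), its projective cover is then a summand of $\Sym_\alpha$. So we must show that $\Ext^*(\Delta^\lambda,L)=0$ for each large simple functor $L$.

Let $j>r$, let $\mu$ be any partition, and put $\mu^-=\sum_{s\le r}p^s\mu^s$. By (P2), $L(\mu)\otimes I^{(j)}\cong L(\mu^-)\otimes F^{(r+1)}$ for a functor $F$ of positive degree. Its composition factors therefore have the form $L(\mu^-+pm\sigma)$ with $\sigma\neq\varnothing$. They are all large, and their labels have the same $p$-core as $\mu$.

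Suppose that $\Ext^*(\Delta^\lambda,L(\mu)\otimes I^{(j)})\neq0$. By the previous paragraph and (P1), $\lambda$ and $\mu$ have the same $p$-core. By (P4), there exists $\nu\subseteq\lambda$ such that
\[
\Ext^*(\Delta^\nu,L(\mu))\neq0\quad\text{and}\quad\Ext^*(\Delta^{\lambda/\nu},I^{(j)})\neq0 .
\]
The first condition shows that $\nu$ also has this $p$-core. The second shows that $\lambda/\nu$ has size $p^j$. It also shows, by (P3), that $\lambda/\nu$ is connected, since the Weyl functor of a skew diagram is the tensor product of those of its components. So $p^j$ is critical, contrary to hypothesis. By induction on composition length we conclude that
\begin{equation}\label{eq:vanishing}
\Ext^*(\Delta^\lambda,F\otimes I^{(j)})=0\quad\text{for all functors $F$ and all $j>r$.}
\end{equation}

Now suppose that $\Ext^k(\Delta^\lambda,L)\neq0$ for some large $L$, and choose $k$ and $L$ with $k$ minimal. By (P2), $L$ embeds in a functor $A=F\otimes I^{(j)}$ with $j>r$. All composition factors of $A$ are large, so $\Ext^{k-1}(\Delta^\lambda,A/L)=0$. Hence $\Ext^k(\Delta^\lambda,L)$ embeds in $\Ext^k(\Delta^\lambda,A)$, contradicting \eqref{eq:vanishing}.
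\end{proof}

\subsubsection*{Duality}
We now combine the resolution of $\Delta^\lambda$ with the Ringel dual of the resolution of $\Delta^{\lambda'}$.

\begin{proposition}\label{prop:tilting}
Let $\lambda$ be a partition of $n$ such that $\lambda$ and $\lambda'$ are $m$-resolvable. Let $N\in\N$, and set $D=\Delta^\lambda V_N$ and $T=V_N^{\otimes n}$. Then $D\otimes D^*$ and $D\otimes T^*$ are $m$-tilting.
\end{proposition}

\begin{proof}
It suffices to show that $F(V_N)\otimes F'(V_N)^*$ is $m$-good for all $F,F'\in\{\Delta^\lambda,I^{\otimes n}\}$. There are finite exact sequences
\[
\cdots\to P_1\to P_0\to F\to0,\qquad 0\to F'\to R^0\to R^1\to\cdots
\]
in which each $P_s$ is a direct sum of summands of functors $\Sym_\alpha$, each $R^t$ is a direct sum of summands of functors $\Alt^\beta$, and all the parts involved are less than $pm$. For $\Delta^\lambda$, the second sequence is obtained by applying $\Theta$ to the minimal projective resolution of $\Delta^{\lambda'}$. For $I^{\otimes n}=\Sym_{(1^n)}=\Alt^{(1^n)}$, both sequences are trivial.

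By Lemma~\ref{lemma:technical}, each $P_s(V_N)\otimes R^t(V_N)^*$ is $m$-good. By Lemma~\ref{lemma:basic}(i), a module with a finite left resolution by $m$-good modules is $m$-good. The first sequence therefore shows that each $F(V_N)\otimes R^t(V_N)^*$ is $m$-good. The dual of the second then shows that $F(V_N)\otimes F'(V_N)^*$ is $m$-good.
\end{proof}

\subsection{The isomorphism}
The tilting conditions in the next proof play the role that compatibility plays in Dade's theory of endo-permutation modules \cite{Dade}.

\begin{proposition}\label{prop:iso}
Suppose that $\lambda$ and $\lambda'$ are $m$-resolvable, and that $m$ divides either $K$ or a hook length of $\lambda$. Then \eqref{eq:main} holds for all $d\in\N_0$.
\end{proposition}

\begin{proof}
Put $N=d+1$. We may assume that $\lambda$ is non-empty, and also that it has at most $N$ parts, since otherwise both sides are zero. Let $D$ and $T$ be as in Proposition~\ref{prop:tilting}, and set
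\[
U=V_K\otimes H_\lambda,\qquad X=U\otimes D,\qquad Y=V_K\otimes C^d_\lambda .
\]
The numbers $N+j-i$ for $(i,j)\in\lambda$ form a set $J$ of $h(1,1)$ consecutive positive integers, with $N\in J$. Let $M$ be the largest power of $p$ dividing $K$ or an element of $J$. Then $Y$ and $T$ are $M$-regular products, and $Y$ is $M$-divisible by (G2). Since $J$ contains no multiple of $pM$, we have $h(1,1)<pM$, and so every hook length is less than $pM$. It follows that $m\le M$, and so $\lambda$ and $\lambda'$ are also $M$-resolvable.

By (G3), $Y\otimes Y^*$ and $U\otimes U^*$ are tilting. By Proposition~\ref{prop:tilting}, the module
\[
X\otimes X^*\cong(U\otimes U^*)\otimes(D\otimes D^*)
\]
is $m$-tilting. It is $m$-divisible because $U$ is. So $X\otimes X^*$ is tilting, by Lemma~\ref{lemma:basic}(ii).

Now consider
\[
X\otimes Y^*\otimes T\otimes T^*\cong(V_K\otimes V_K^*)\otimes H_\lambda\otimes(D\otimes T^*)\otimes\bigotimes_{(i,j)\in\lambda}\bigl(V_N\otimes V_{N+j-i}^*\bigr).
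\]
The factor $D\otimes T^*$ is $M$-tilting by Proposition~\ref{prop:tilting}, and the other factors are $M$-tilting by Lemma~\ref{lemma:interval}. By Lemma~\ref{lemma:basic}(iii), $X\otimes Y^*$ is $M$-tilting. It is $M$-divisible because $Y^*$ is. So $X\otimes Y^*$ is tilting.

By Stanley's formula $\ch X=\ch Y$. Therefore, by (G1),
\[
X\otimes X^*\cong Y\otimes Y^*\cong X\otimes Y^* .
\]
By \eqref{eq:summand}, $X$ is a summand of $X\otimes X^*\otimes X\cong Y\otimes Y^*\otimes X$, and so $X$ is $M$-divisible. Moreover $X\otimes Y\otimes Y^*\cong Y\otimes Y\otimes Y^*$. Proposition~\ref{prop:cancel}, applied with $M$ in place of $m$ and with $W=Y$, now gives $X\cong Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the largest power of $p$ dividing $K$ or a hook length of $\lambda$. A critical power of $p$ is either a hook length or exceptional, and so is at most $m$. Now apply Lemma~\ref{lemma:resolvable} and Proposition~\ref{prop:iso}.
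\end{proof}

\section{The bounds are sharp}\label{sec:sharp}

Over an infinite field, $\SL_2(\F)$ is Zariski dense in $\SL_2(\overline{\F})$, so an isomorphism \eqref{eq:main} persists over the algebraic closure. We may therefore continue to assume that $\F$ is algebraically closed of characteristic~$p$.

\subsection{Partitions of prime power size}

\begin{theorem}\label{thm:criterion}
Let $m=p^r$ and $n=pm$. Let $\lambda$ be a partition of $n$ that is not a hook, and suppose that $n$ does not divide $K$. Consider the following statements:
\begin{enumerate}
\item[(a)] \eqref{eq:main} holds for all $d$;
\item[(b)] \eqref{eq:main} holds for $d=n-1$;
\item[(c)] $\Ext^*(\Delta^\lambda,I^{(r+1)})=0$.
\end{enumerate}
Then \emph{(a)} implies \emph{(b)}, and \emph{(b)} implies \emph{(c)}. If $m$ divides $K$ or a hook length of $\lambda$, then all three are equivalent.
\end{theorem}

\begin{proof}
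The projective cover of $I^{(r+1)}=L((n))$ is $\Sym_n$. For $\mu\neq(n)$, the projective cover of $L(\mu)$ is a summand of $\Sym_\mu$, and the parts of $\mu$ are less than $n$. So (c) says that $\Sym_n$ does not occur in the minimal projective resolution $P_\bullet$ of $\Delta^\lambda$, and this implies that $\lambda$ is $m$-resolvable. Since $\Sym_n$ has only scalar endomorphisms, every component $\Sym_n\to\Sym_n$ of the differential in a minimal resolution is zero.

Clearly (a) implies (b). Assume (b). Set $S=\Sym_nV_n$ and $Z=V_m\otimes S^*$, and consider the bounded exact complex
\begin{equation}\label{eq:complex}
\cdots\to Z\otimes P_1(V_n)\to Z\otimes P_0(V_n)\to Z\otimes\Delta^\lambda V_n\to0 .
\end{equation}
Write its term in degree $k$ as $A_k\oplus B_k$, where $A_k$ comes from the copies of $\Sym_n$ in $P_k$ and $B_k$ from the other indecomposable summands. We take $A_{-1}=0$ and $B_{-1}=Z\otimes\Delta^\lambda V_n$.

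\emph{Each $B_k$ is $n$-divisible.} By Lemma~\ref{lemma:basic}(iii), if $W$ is an $m$-regular product and $W\otimes U$ is $n$-divisible, then so is $V_m\otimes U$. By Lemma~\ref{lemma:row}, this applies to $U=\Sym_\mu V_n$ and $W=W_\mu$ whenever $\mu\neq(n)$. By (b), it also applies to $U=\Delta^\lambda V_n$ and $W=V_K\otimes H_\lambda$: all the hook lengths are less than $n$, and $V_n$ is a tensor factor of $C_\lambda^{n-1}$.

\emph{Each $B_k$ is tilting.} By Lemma~\ref{lemma:resolvable}, every partition $\mu$ of $n$ is $n$-resolvable. Let $T$ be the tilting module $V_n^{\otimes n}$. By Proposition~\ref{prop:tilting}, $\Delta^\mu V_n\otimes T^*\otimes T$ is $n$-tilting, and so $\Delta^\mu V_n$ is $n$-tilting by Lemma~\ref{lemma:basic}(iii). In particular $S$ and $Z$ are $n$-tilting. Since projective functors are filtered by Weyl functors, $B_k$ is $n$-tilting. Now apply Lemma~\ref{lemma:basic}(ii).

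\emph{Each $A_k$ is tilting.} By \eqref{eq:Wronskian},
\[
S^*\cong(\Alt^nV_{2n-1})^*\cong\Alt^{n-1}V_{2n-1}\cong\Sym_{n-1}V_{n+1}.
\]
Lemma~\ref{lemma:resolvable} and Proposition~\ref{prop:tilting}, applied to the partition $(n-1)$, show that $S^*\otimes S$ is $m$-tilting. So $Z\otimes S$ is tilting.

By (G1), the complex \eqref{eq:complex} has a contracting homotopy $\eta$, so that $\mathrm{id}=\partial\eta+\eta\partial$. The components $A_{k+1}\to A_k$ and $A_k\to A_{k-1}$ of $\partial$ vanish. Hence the identity map of $A_k$ factors through $B_{k+1}\oplus B_{k-1}$. If (c) fails, it follows that $Z\otimes S$ is $n$-divisible.

To rule this out, restrict to the group $\Gamma$ of upper unitriangular matrices with entries in the subfield $\F_n$ of order $n$. After dehomogenising, $V_n$ is the space of polynomials of degree less than $n$, with $\Gamma$ acting by translation. Evaluation on $\F_n$ identifies it with the regular representation of $\Gamma$. So every $n$-divisible module is projective for $\Gamma$. On the other hand, $\Gamma$ permutes the basis of $S\cong\Sym_n\F\Gamma$ labelled by multisets of $n$ elements of $\Gamma$, and fixes the basis vector labelled by $\Gamma$ itself. Thus $S$ has a trivial $\Gamma$-summand, and so $V_m$ is a $\Gamma$-summand of $Z\otimes S$. It is not projective, since $\Gamma$ is a $p$-group and $0<\dim V_m<|\Gamma|$. This proves (c).

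Finally assume (c), and that $m$ divides $K$ or a hook length. By Proposition~\ref{prop:iso}, to prove (a) it is enough to show that $\Sym_n$ does not occur in the minimal projective resolution $Q_\bullet$ of $\Delta^{\lambda'}$. Suppose it occurs $c_k$ times in $Q_k$. By (P3) and the exact Koszul complex
\[
0\to\Sym_n\to\Sym_{n-1}\otimes\Alt^1\to\cdots\to\Sym_1\otimes\Alt^{n-1}\to\Alt^n\to0,
\]
the space $\Ext^*(\Alt^n,I^{(r+1)})$ is one-dimensional and lies in degree $n-1$. By (P3) and (P5), $\Ext^*(\Theta Q_k,I^{(r+1)})$ therefore has dimension $c_k$ and lies in degree $n-1$. The maps between these spaces induced by the differential are zero, because its components $\Alt^n\to\Alt^n$ are zero. So the hypercohomology spectral sequence for the coresolution $\Delta^\lambda\to\Theta Q_\bullet$ degenerates at its first page, and $\sum_kc_k=\dim\Ext^*(\Delta^\lambda,I^{(r+1)})=0$.
\end{proof}

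\subsection{A family of counterexamples}

\begin{lemma}\label{lemma:Ext}
If $n=p^r$ with $r\ge2$, then $\Ext^1(\Delta^{(n-p,p)},I^{(r)})\neq0$.
\end{lemma}

\begin{proof}
Let $P=\Sym_{n-p}\otimes\Sym_p$. For $1\le t\le p$, let
\[
\delta_t:\Sym_{n-p+t}\otimes\Sym_{p-t}\to P
\]
be the map that splits off $\Sym_t$ from the first factor by comultiplication, and multiplies it into the second. By \cite[Theorem~II.3.16]{ABW}, $\Delta^{(n-p,p)}\cong P/\Omega$, where $\Omega=\sum_t\im\delta_t$.

The map $t!\,\delta_t$ is a composite of $t$ maps that each move a single tensor factor. So $\im\delta_t\subseteq\im\delta_1$ for $t<p$, and $\Omega/\im\delta_1$ is a quotient of the domain $\Sym_n$ of $\delta_p$. The inclusion of $\Sym_n$ in the domain of $\delta_1$, followed by $\delta_1$, is $p\,\delta_p=0$. So $\delta_1$ is not injective. By the Jacobi--Trudi identity, the domain of $\delta_1$ has the same character as $\Omega$. Hence $\im\delta_1\neq\Omega$, and so $\Omega$ maps onto the simple head $I^{(r)}$ of $\Sym_n$. Since $(n-p,p)$ is not a weight of $I^{(r)}$, we have $\Hom(P,I^{(r)})=0$. Therefore $\Ext^1(P/\Omega,I^{(r)})\cong\Hom(\Omega,I^{(r)})\neq0$.
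\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The `if' parts were deduced in Example~\ref{ex:ex}(a). Suppose that $r\ge2$ and $p^r$ does not divide $K$. By Theorem~\ref{thm:criterion} and Lemma~\ref{lemma:Ext}, \eqref{eq:main} fails for $\lambda=(p^r-p,p)$ and $d=p^r-1$. This completes (ii). For (i), take $K=1$ and $r=2$, and note that $(p^2-p,p)$ has empty $p$-core and so has $p$-weight $p$.
\end{proof}

\section{Final remarks}\label{sec:final}

The field $\F$ is again arbitrary. We first record the determinant twist needed for $\GL_2(\F)$, using the argument given for \eqref{eq:MW} in \cite[\S3]{MW}. Let $b(\lambda)=\sum_i(i-1)\lambda_i$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, there is an isomorphism of $\GL_2(\F)$-representations
\[
V_K\otimes H_\lambda\otimes\Delta^\lambda\Sym^dE\cong{\det}^{b(\lambda)}\otimes V_K\otimes C^d_\lambda .
\]
\end{corollary}

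\begin{proof}
By the Noether--Deuring theorem we may take $\F$ algebraically closed. Then $\GL_2(\F)$ is generated by $\SL_2(\F)$ and the scalar matrices. The scalars act in the same way on the two sides, because $\sum\bigl(h(i,j)-1\bigr)=2b(\lambda)+\sum(j-i)$, where both sums are over the boxes of $\lambda$.
\end{proof}

The next corollary applies to all the complex plethystic isomorphisms in \cite{PW}, including those shown in \cite{McDW} to fail in prime characteristic.

\begin{corollary}\label{cor:general}
Let $A$ and $B$ be tensor products of plethysms $\Delta^\lambda\Sym^dE$, for various $\lambda$ and $d$, such that $\ch A=\ch B$. If $\F$ has prime characteristic $p$, suppose that $K$ is divisible by every power of $p$ that is critical for one of the partitions involved. Then $V_K\otimes A\cong V_K\otimes B$. In particular $A\cong B$ if all the partitions are $p$-cores.
\end{corollary}

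\begin{proof}
As before, we may assume that $\F$ is algebraically closed of characteristic $p$, and that $A\neq0$. Let $H_A$ and $C_A$ be the tensor products of the modules $H_\lambda$ and $C^d_\lambda$ over the factors of $A$, and define $H_B$ and $C_B$ likewise. Applying Theorem~\ref{thm:main} to one factor at a time gives
\[
V_K\otimes H_A\otimes A\cong V_K\otimes C_A,\qquad V_K\otimes H_B\otimes B\cong V_K\otimes C_B .
\]
A product of polynomials $[a]$ with $a\ge2$ determines its factors, because its largest root is $2\cos(\pi/a)$ for the largest $a$. Since $C_A\otimes H_B$ and $C_B\otimes H_A$ have the same character, they therefore have the same non-trivial tensor factors. Hence $V_K\otimes A\otimes W\cong V_K\otimes B\otimes W$, where $W=H_A\otimes H_B$.

Let $m$ be the largest power of $p$ dividing $K$. Any power $p^r>1$ dividing a hook length is itself a hook length, and so is critical. Thus $W$ is an $m$-regular product. Now tensor with $W^*$ and apply Proposition~\ref{prop:cancel}. The final claim holds because no power of $p$ is critical for a $p$-core.
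\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Frobenius}]
The case $k=1$ is \eqref{eq:hook}. If $k\ge2$ then $V_K$ is a tensor factor of each side, and all the partitions involved have size at most $|\lambda|$. So by Corollary~\ref{cor:general} it suffices to compare characters. We may assume that $d\ge b_1$, since otherwise both sides vanish. Write $[a]!=[1]\cdots[a]$.

For $i,j\le k$ we have $h(i,j)=a_i+b_j+1$. The remaining hook lengths in row $i\le k$ are $1,\ldots,a_i$, omitting $a_i-a_j$ for $j>i$; the columns are analogous. Hence
\[
\ch H_\lambda=\prod_i[a_i]!\,[b_i]!\,[a_i+b_i+1]\;\prod_{i<j}\frac{[a_i+b_j+1][a_j+b_i+1]}{[a_i-a_j][b_i-b_j]} .
\]
The hook of $(i,i)$ contributes $\prod_{c=-b_i}^{a_i}[d+1+c]$ to $\ch C^d_\lambda$. This product is $[a_i+b_i+1]!$ times the character of $\Alt^{a_i+b_i+1}\Sym^{d+a_i}E$. Since $\Sym_a\Sym^bE$ has character $[a+b]!/([a]!\,[b]!)$, the required identity is Stanley's formula.
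\end{proof}

Although our isomorphisms are not explicit, they can be chosen almost uniformly in the field. Fix $\lambda$ and $d$, take $K=K(\lambda)$, and let $X$ and $Y$ be the two sides of \eqref{eq:main}, defined over $\Z$. We showed that $X^*\otimes Y$ is good in every prime characteristic. The space of equivariant maps $X\to Y$ therefore has the same dimension modulo $p$ as over $\Q$, and so every such map lifts from $\F_p$ to $\Z$. Choose an integral equivariant map $\varphi$ with non-zero determinant. By the Chinese Remainder Theorem there is a second, $\psi$, whose determinant is coprime to that of $\varphi$. Over any field, at least one of $\varphi$ and $\psi$ is an isomorphism.

We leave two problems open.

\begin{question}
Is there a single explicit integral map that gives \eqref{eq:main} over every field? For an individual partition $\lambda$, what is the least $K$ such that \eqref{eq:main} holds for all $d$ over every field?
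\end{question}

Theorem~\ref{thm:sharp} answers the second question for all partitions of size at most $n$ taken together: the least $K$ is the least common multiple of the prime powers $p^r\le n$ with $r\ge2$. For an individual $\lambda$ we do not claim that $K(\lambda)$ is always least. By Theorem~\ref{thm:criterion}, a complete answer would decide the vanishing of $\Ext^*(\Delta^\lambda,I^{(r)})$ for every non-hook partition $\lambda$ of $p^r$ having a hook of length $p^{r-1}$.

\end{document}
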